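# Finite volume flows without transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Harvey and Lawson computes the limit of $\varphi_t^*\alpha$ for a Morse gradient flow under four hypotheses. We show that the last one, a condition on indices, suffices by itself, and that the convergence is exponential. No transversality, linearization or analyticity is needed. A form of the theorem holds even when connecting orbits preserve the index, and examples show that this is sharp. We also prove the Morse–Bott–Smale version for arbitrary metrics. The main tool is Yomdin's theory of volume growth.

## 1. Introduction

Let $X$ be a closed oriented Riemannian $n$-manifold and $\varphi_t$ the flow of a vector field $V$. All data are $C^\infty$ unless stated otherwise. Volumes of maps and chains are counted with multiplicity, without cancellation. The letters $C,a$ denote positive constants independent of $t$, which may change from line to line.

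Put $\Phi(t,x)=(\varphi_tx,x)$, let $P_t=\Phi(\{t\}\times X)$ be the graph of $\varphi_t$, and let $\Delta=P_0$. Writing $\alpha\times\beta=\pi_1^*\alpha\wedge\pi_2^*\beta$, we have
$$P_t(\alpha\times\beta)=\int_X\varphi_t^*\alpha\wedge\beta .$$
The flow has *finite volume* if $\Phi|_{[0,\infty)\times X}$ does. In that case $P=\lim P_t$ exists, and $\Phi$ defines a current $T$ with $\partial T=\Delta-P$. The associated operators satisfy $d\mathbf T+\mathbf Td=\mathbf I-\mathbf P$ [HL, Theorems 1.2, 2.3].

Call $V$ *gradient-like* if its zeros are hyperbolic and some function $f$ satisfies $Vf>0$ off the zeros. The gradient of a Morse function for any metric is an example. For a zero $p$, let $S_p,U_p$ be the stable and unstable manifolds, oriented so that $T_pU_p\oplus T_pS_p=T_pX$. Put $\lambda(p)=\dim S_p$ and $u(p)=\dim U_p$. Write $p\to q$ if $p\ne q$ and $U_p\cap S_q\neq\emptyset$, and let $\preceq$ be the partial order this generates.

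### Known results

The main theorem of Harvey and Lawson [HL, Theorems 3.3, 4.1] concerns Morse gradient flows. It assumes:

- (0) the metric is *tame*, that is, Euclidean in Morse coordinates;
- (i) the flow has finite volume;
- (ii) all $U_p$ and $S_p$ have finite volume;
- (iii) $p\to q$ implies $\lambda(p)<\lambda(q)$.

It concludes that $P=\sum_p[U_p]\times[S_p]$. It follows that the $[S_p]$ span a complex computing $H_*(X;\mathbb Z)$; see also Laudenbach [Lau]. For tame metrics, (i)–(iii) follow from Smale's transversality condition.

Later work removed (0) but kept transversality.

- Minervini [Mi] proved the theorem for Morse–Smale flows with arbitrary metrics. Cibotaru and Pereira [CP] extended this to fibre bundles.
- Dang and Rivière [DR] proved exponential convergence and a full asymptotic expansion for smoothly linearizable Morse–Smale gradients. Meddane [Me] continued the resolvent meromorphically without linearization, for Axiom A flows satisfying transversality.
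- Latschev [Lat] and Cibotaru [Ci] treated Morse–Bott–Smale flows with tame metrics. The non-tame Morse–Bott case is left open in [CP].

The general finite volume results I know without transversality require an analytic or o-minimal graph: see [HL, Lemma 1.6, §9] and Nicolaescu [Ni].

### New results

Call $V$ *monotone* if $p\to q$ implies $\lambda(p)\le\lambda(q)$, and *strictly monotone* if (iii) holds. Both conditions allow tangencies of any order and infinitely many isolated connecting orbits.

Say that a current *extends* $U_p$ if it equals $[U_p]$ outside the closed set $\bigcup_{q\succ p}U_q$. It *extends* $S_p$ if it equals $[S_p]$ outside $\bigcup_{q\prec p}S_q$.

**Theorem A.** *Let $V$ be gradient-like and monotone.*

1. *The flow has finite volume, and $\operatorname{vol}\Phi([t,\infty)\times X)\le Ce^{-at}$. In particular $P_t\to P$ exponentially in the flat norm, and $d\mathbf T+\mathbf Td=\mathbf I-\mathbf P$.*
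2. *There are flow-invariant integral flat chains $\mathsf U_p,\mathsf S_p$ extending $U_p,S_p$ such that $P=\sum_p\mathsf U_p\times\mathsf S_p$.*
3. *The $\mathsf S_p$ are linearly independent. Their integer span is closed under $\partial$ and has homology $H_*(X;\mathbb Z)$.*
4. *If $V$ is strictly monotone, then $U_p,S_p$ have finite volume, $\mathsf U_p=[U_p]$ and $\mathsf S_p=[S_p]$.*

So hypotheses (0), (i) and (ii) can all be deleted from the Harvey–Lawson theorem. Three consequences are worth stating.

- For a self-indexing Morse function, their theorem holds for **every** smooth metric.
- Every Morse gradient flow on a closed oriented surface has finite volume.
- For any Morse function, **every** member of a generic path of metrics has a finite volume flow, including at handle slides. Indeed, for a generic path the parametrized space of orbits from $p$ to $q$ is a manifold of dimension $\lambda(q)-\lambda(p)$.

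Without any global hypothesis, convergence still holds degree by degree. Call $k$ *good* if there is no connection $p\to q$ with $u(p)\le k\le u(q)$ and $u(p)<u(q)$. Thus $V$ is monotone exactly when all degrees are good. Put $\|\alpha\|=\sup|\alpha|+\sup|d\alpha|$.

**Theorem B.** *Let $V$ be gradient-like and $k$ good. For the zeros with $u(p)=k$ there are flow-invariant integral flat chains $\mathsf U_p,\mathsf S_p$ extending $U_p,S_p$ such that, for all $k$-forms $\alpha$ and $(n-k)$-forms $\beta$,*
$$\Big|\int_X\varphi_t^*\alpha\wedge\beta-\sum_{u(p)=k}\mathsf U_p(\alpha)\,\mathsf S_p(\beta)\Big|\le Ce^{-at}\|\alpha\|\,\|\beta\| .$$

Next let $f$ be Morse–Bott. For a connected critical manifold $F$, put $U_F=\bigcup_{p\in F}U_p$ and $S_F=\bigcup_{p\in F}S_p$.

**Theorem C.** *Let $V=\nabla f$ for an arbitrary smooth metric. Assume the Morse–Bott–Smale condition: every $U_p$ is transverse to every $S_F$. Then conclusion 1 of Theorem A holds, each $U_F\times_FS_F$ has finite volume, and*
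$$P=\sum_F[U_F\times_FS_F].$$

Finally, neither the index conditions nor the smoothness in Theorem A can be relaxed.

**Theorem D.**

1. *There is a Morse gradient flow on $S^3\times S^2$ in which one connecting orbit lowers the index by one, all others raise it, and $|\int\varphi_t^*\alpha\wedge\beta|\to\infty$ for some smooth $\alpha,\beta$.*
2. *There is a monotone Morse gradient flow on $S^2\times S^2$ with an unstable manifold of infinite area.*
3. *For every integer $r\ge1$ there are a smooth Morse function and a $C^r$ metric on $S^1\times S^2$ whose gradient flow is strictly monotone and has infinite volume.*

Earlier geometric proofs resolve the singularities of the closure of $T$. We avoid describing that closure. Instead we show that a chain attracted to unstable manifolds of smaller dimension has projections of exponentially small measure. Yomdin's theory then rules out enough folding to compensate.

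## 2. Volume and measure

Let $Q=(0,1)^k$, and for $h:Q\to\mathbb R^N$ put $\|h\|_r=\max_{1\le j\le r}\sup|D^jh|$. We use the main lemma of Yomdin and Gromov [Y, G]; the algebraic lemma behind it is proved in detail in [Bu].

**(Y)** *There is $A=A(r,k,N)$ with the following property. If $\|h\|_r\le M$ with $M\ge1$, and $B\subset\mathbb R^N$ is a unit ball, then $h^{-1}(B)$ is covered by the images of at most $AM^{k/r}$ maps $\theta:Q\to Q$ of class $C^r$ with $\|h\circ\theta\|_r\le1$.*

In this section $\psi_t$ is a smooth flow of zero topological entropy on a closed manifold $W\subset\mathbb R^N$, and $\sigma:[0,1]^k\to W$ is smooth. The next lemma is Yomdin's; we recall how it follows from (Y).

**Lemma 1.** *For every $\varepsilon>0$ and $t\ge0$, the cube $Q$ is covered by the images of at most $C_\varepsilon e^{\varepsilon t}$ maps $\theta:Q\to Q$ of class $C^2$ with $\|\psi_t\circ\sigma\circ\theta\|_2\le1$. In particular $\operatorname{vol}(\psi_t\circ\sigma)\le C_\varepsilon e^{\varepsilon t}$.*

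*Proof.* Fix $r\ge2$ and $\tau\ge1$. Extend $\psi_\tau$ to a compactly supported smooth map $F:\mathbb R^N\to\mathbb R^N$ with $|DF|\le\Lambda=C_0e^{L\tau}$, where $C_0,L\ge1$ do not depend on $\tau$. After a dilation of $\mathbb R^N$ we may assume $\|F\|_r\le\Lambda$. Then $\|h\|_r\le1$ implies $\|F\circ h\|_r\le C_r\Lambda$.

Given unit balls $B_1,\dots,B_m$, subdivide $\sigma$ and apply (Y) $m$ times. This covers
$$\{v: F^j\sigma(v)\in B_j\text{ for }1\le j\le m\}$$
by at most $C(A'\Lambda^{k/r})^m$ maps $\theta$ with $\|F^m\sigma\theta\|_r\le1$, where $A'=A'(r,k,N)$. Since the entropy is zero, $e^{o(m)}$ sequences of balls suffice to cover $Q$.

The exponential growth rate per unit time is therefore at most $kL/r+\tau^{-1}\log(A'C_0^{k/r})$. This is less than $\varepsilon$ if we choose first $r$ and then $\tau$ large. Undoing the dilation and allowing $t\notin\tau\mathbb N$ costs a bounded factor. ∎

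Write $|E|$ for Lebesgue measure.

**Lemma 2.** *If $g:Q\to\mathbb R^k$ and $\|g\|_2\le1$, then $\int_Q|\det Dg|\le C_k|g(Q)|^{1/(k+1)}$.*

*Proof.* We may assume $|g(Q)|<1$. For $0<\eta\le1$, divide $Q$ into $O(\eta^{-k})$ cubes of diameter at most $\eta/2$.

Suppose a cube contains a point $v$ with $|\det Dg(v)|\ge\eta$. Then the least singular value of $Dg(v)$ is at least $\eta$, while $|Dg-Dg(v)|\le\eta/2$ on the cube. So $g$ is injective there, and the cube contributes at most $|g(Q)|$.

The remaining cubes contribute at most $\eta$ in total. Thus the integral is at most $\eta+C\eta^{-k}|g(Q)|$. Optimize in $\eta$. ∎

Apply Lemma 2 on each chart of Lemma 1 and use the area formula. For every coordinate projection $G:\mathbb R^N\to\mathbb R^k$ we obtain
$$\int_Q|\det D(G\circ\psi_t\circ\sigma)|\le C_\varepsilon e^{\varepsilon t}\,\big|G\psi_t\sigma(Q)\big|^{1/(k+1)}. \tag{1}$$

## 3. Exponential decay of volume

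In this section and the next, $V$ is gradient-like. We use the following standard facts (see, for example, [AM]). Every orbit converges to a zero in each direction. The $U_p$ and $S_p$ are embedded Euclidean spaces. Every sequence of orbit segments has a subsequence converging to a broken orbit. Also, every invariant probability measure is carried by the zeros, so the entropy vanishes by the variational principle.

Call a set $I$ of zeros *upper* if $p\in I$ and $p\to q$ imply $q\in I$. Put $S(I)=\bigcup_{p\in I}S_p$ and $U(I)=\bigcup_{p\in I}U_p$. If $I$ is upper, a broken orbit starting in $S(I)$ meets only zeros in $I$. Compactness of broken orbits therefore gives:

- **(F1)** $S(I)$ is open and $U(I)$ is closed.
- **(F2)** If $K\subset S(I)$ is compact, the closure of $\bigcup_{t\ge0}\varphi_tK$ contains no zero outside $I$. Moreover $\varphi_tK$ eventually lies in any given neighbourhood of $U(I)$.

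**Lemma 3.** *Let $I$ be upper with $u<k$ on $I$, and let $K\subset S(I)$ be compact. Then $\varphi_tK$ can be covered by finitely many balls whose radii satisfy $\sum r_j^k\le Ce^{-at}$.*

*Proof.* Near a zero $q$, take coordinates $(\xi,\eta)$ in which the local unstable manifold is $\{\xi=0\}$. Then $\dot\xi=A(\xi,\eta)\xi$, where the eigenvalues of $A(0)$ have negative real parts. So there are $\mu>0$, disjoint open neighbourhoods $B_q$, and compact discs $D_q\subset U_q$ with this property: an orbit segment of duration $\ell$ in $B_q$ ends within $Ce^{-\mu\ell}$ of $D_q$. By (F2) we may assume that forward orbits of $K$ miss $B_q$ for $q\notin I$.

By compactness, $f$ increases by at least some $\delta>0$ along every orbit segment of duration one that is not contained in $\bigcup B_q$. Fix an integer $m>(\max f-\min f)/\delta$. Choose $L>0$ with $\operatorname{Lip}\varphi_s\le e^{Ls}$ for $s\ge0$, and define $\kappa\in(0,1)$ by
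$$\mu(\kappa^{-1}-1)=kL+1 .$$
Consider the $m$ time intervals
$$[\,t-\kappa^it,\ t-\kappa^{i+1}t\,],\qquad 0\le i<m.$$
We may assume that $t$ is so large that all have length at least one. By the choice of $m$, the orbit of each $x\in K$ stays in a single $B_q$, with $q\in I$, throughout one of them.

Fix $i$ and $q$, and put $s=\kappa^{i+1}t$ and $\rho=e^{-(kL+1)s}$. The $i$-th interval has length $(\kappa^{-1}-1)s$. Hence the corresponding points $\varphi_{t-s}x$ lie within $C\rho$ of $D_q$. Since $\dim D_q\le k-1$, they are covered by $C\rho^{1-k}$ balls of radius $C\rho$. Applying $\varphi_s$ gives a cover with
$$\sum r_j^k\le C\rho\,e^{kLs}=Ce^{-s}\le Ce^{-\kappa^mt}.$$
Sum over the finitely many pairs $(i,q)$. ∎

The flow $\Psi_t=\varphi_t\times\varphi_{-t}$ on $X\times X$ is also gradient-like, with Lyapunov function $f(y)-f(x)$.

**Proposition 4.** *Let $I$ be upper with $u<k$ on $I$.*

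*(a) If $c$ is a smooth $k$-chain in $S(I)$, then $\operatorname{vol}(\varphi_tc)\le Ce^{-at}$.*

*(b) If $c$ is a smooth $(k+l)$-chain in $S(I)\times X$, then for all $k$-forms $\alpha$ and $l$-forms $\beta$,*
$$|(\Psi_{t*}c)(\alpha\times\beta)|\le Ce^{-at}\sup|\alpha|\sup|\beta| .$$
*The same holds with the factors exchanged and time reversed.*

*Proof.* Embed $X$ in $\mathbb R^N$ and parametrize the simplices by cubes. By Lemma 3, for compact $K\subset S(I)$ every coordinate projection of $\varphi_tK$ to $\mathbb R^k$ has measure at most $Ce^{-at}$.

For (a), the volume is at most a constant times the sum of the left sides of (1) over all $G$. Take $\varepsilon<a/(k+1)$.

For (b), write $\alpha\times\beta$ as a combination of forms $dy_A\wedge dx_B$, with $|A|=k$ and $|B|=l$, whose coefficients are bounded by $C\sup|\alpha|\sup|\beta|$. The projection $G=(y_A,x_B)$ maps $\Psi_tc$ into the product of a set of measure at most $Ce^{-at}$ and a fixed bounded set. Apply (1) to $\Psi_t$. ∎

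## 4. Proofs of Theorems A and B

### Cells

Chains are smooth singular chains with integer coefficients. Put $I_p=\{q:q\succeq p\}$. Let $I'\subset I$ be upper sets with $u=k$ on $I\setminus I'$. A *cell* at $p\in I\setminus I'$ is a $k$-chain
$$c_p=D_p+c'\qquad\text{with }\partial c_p\text{ in }S(I'),$$
where $D_p$ is an oriented triangulated compact ball about $p$ in $U_p$, and $c'$ is a chain in $S(I_p\setminus\{p\})$.

The next lemma is the usual cellular filtration argument.

**Lemma 5.** *Cells exist. The group $H_j(S(I),S(I'))$ vanishes for $j\ne k$. For $j=k$ it is free, and any choice of one cell at each $p\in I\setminus I'$ gives a basis.*

*Proof.* List $I\setminus I'=\{p_1,\dots,p_m\}$ in order of nonincreasing $f$. Then $I'\cup\{p_1,\dots,p_i\}$ is upper; let $Y_i$ be the corresponding open set. The difference $Y_i\setminus Y_{i-1}=S_{p_i}$ is a closed contractible submanifold of $Y_i$ of codimension $k$.

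By the Thom isomorphism, $H_*(Y_i,Y_{i-1})$ is $\mathbb Z$, in degree $k$, generated by $D_{p_i}$. The exact sequences of the triples $(Y_i,Y_{i-1},Y_0)$ give the assertions about homology by induction. They also show that $H_k(Y_m,Y_0)\to H_k(Y_m,Y_{m-1})$ is onto.

Apply this surjectivity to the pair $I_p\cap I'\subset I_p$, in which $p$ is listed last. It gives a relative cycle of the form $D_p+c'+\partial b$, with $c'$ in $S(I_p\setminus\{p\})$. Then $D_p+c'$ is a cell. ∎

### Limits of cells

Put
$$X_j=\bigcup_{u(p)\le j}S_p,\qquad X_j^*=\bigcup_{\lambda(p)\le j}U_p .$$
The degree $k$ is good exactly when $\{u\le k\}$ and $\{u\le k-1\}$ are upper. In that case $n-k$ is good for the reversed flow, for which the $X_j^*$ play the role of the $X_j$.

**Lemma 6.** *Let $k$ be good and let $c$ be a relative $k$-cycle of $(X_k,X_{k-1})$. Then $\varphi_{t*}c$ converges exponentially in the flat norm to an invariant integral flat chain $\mathcal L(c)$. The limit depends only on the class of $c$ in $H_k(X_k,X_{k-1})$. If $c$ is a cell at $p$, then $\mathcal L(c)$ extends $U_p$.*

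*Proof.* Let $h_sc$ be the chain swept out by $c$ during the time interval $[0,s]$. The homotopy formula gives
$$\varphi_{(t+s)*}c-\varphi_{t*}c=\partial\varphi_{t*}(h_sc)+\varphi_{t*}(h_s\partial c).$$
Here $h_1c$ is a $(k+1)$-chain in $X_k$, and $h_1\partial c$ is a $k$-chain in $X_{k-1}$. By Proposition 4(a), the integral flat norm of the difference is at most $Ce^{-at}$ for $0\le s\le1$. Integral flat chains are complete [F, 4.1.24], so the limit exists. It is invariant because it is a limit as $t\to\infty$.

If $c=\partial b+e$ with $b$ in $X_k$ and $e$ in $X_{k-1}$, then Proposition 4(a) applies to $b$ and $e$. Hence $\mathcal L(c)=0$.

Finally, let $c=D_p+c'$ be a cell, and let $K$ be a compact set disjoint from $U(I_p\setminus\{p\})$. By (F2), $\varphi_tc'$ eventually misses $K$. The set $U_p\cap K=U(I_p)\cap K$ is compact, so it eventually lies in $\varphi_tD_p$. Thus $\mathcal L(c)=[U_p]$ on forms supported in $K$. ∎

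### Proof of Theorem B

The zero $(q,p)$ of $\Psi_t$ has stable manifold $S_q\times U_p$ and unstable manifold $U_q\times S_p$. We have $(q,p)\preceq(q',p')$ exactly when $q\preceq q'$ and $p'\preceq p$. Also
$$\Psi_t(z,z)=\Phi(2t,\varphi_{-t}z),\qquad\text{so}\qquad\Psi_{t*}\Delta=P_{2t}. \tag{2}$$

Define
$$J=\{(q,p):p\preceq q\},\qquad J'=\{(q,p)\in J:\ u(q)<k\text{ or }u(p)>k\}.$$
The set $J$ is upper and $\Delta\subset S(J)$. Since $k$ is good, $J'$ is upper and $u(p)=u(q)=k$ on $J\setminus J'$. So the zeros in $J\setminus J'$ have unstable dimension $n$.

For each $p$ with $u(p)=k$, choose a cell $c_p$ for $(X_k,X_{k-1})$. Choose also a cell $c_p^*$ of the reversed flow for $(X^*_{n-k},X^*_{n-k-1})$. If $(q,p)\in J\setminus J'$, then $c_q\times c_p^*$ is a cell at $(q,p)$ for the pair $J'\subset J$. By Lemma 5,
$$\Delta=\sum_{(q,p)\in J\setminus J'}m_{qp}\,c_q\times c_p^*+e+\partial b, \tag{3}$$
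with $m_{qp}\in\mathbb Z$, an $n$-chain $e$ in $S(J')$, and an $(n+1)$-chain $b$ in $S(J)$.

We claim that $m_{pp}=1$. The element $(p,p)$ is minimal in $J$. Hence $S_p\times U_p$ is closed in $S(J)$, and it misses $S(J')$ and all the other cells in (3). Both $\Delta$ and $c_p\times c_p^*$ meet it only at $(p,p)$, transversally. The signs agree because $T_pX=T_pU_p\oplus T_pS_p$ as oriented spaces. Taking intersection numbers in (3) proves the claim.

Therefore $\tilde c_p=\sum_qm_{qp}c_q$ is again a cell at $p$. Define
$$\mathsf U_p=\lim\varphi_{t*}\tilde c_p,\qquad \mathsf S_p=\lim\varphi_{-t*}c_p^* .$$
Apply $\Psi_{t*}$ to (3) and evaluate on $\alpha\times\beta$. The left side is $P_{2t}(\alpha\times\beta)$. By Lemma 6, the sum on the right tends to $\sum\mathsf U_p(\alpha)\mathsf S_p(\beta)$ with the required error.

Three terms remain: $\Psi_{t*}e$ on $\alpha\times\beta$, and $\Psi_{t*}b$ on $d\alpha\times\beta$ and on $\alpha\times d\beta$. For these, use respectively the open covers
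$$\begin{aligned}
S(J')&\subset (X_{k-1}\times X)\cup(X\times X^*_{n-k-1}),\\
S(J)&\subset (X_{k}\times X)\cup(X\times X^*_{n-k-1}),\\
S(J)&\subset (X_{k-1}\times X)\cup(X\times X^*_{n-k}).
\end{aligned}$$
The first holds by definition, and the other two hold because $k$ is good. In each case, subdivide the chain so that every simplex lies in one member of the cover. The degree of the form on the restricted factor then exceeds all unstable dimensions occurring there. So Proposition 4(b) bounds each term by $Ce^{-at}\|\alpha\|\|\beta\|$. ∎

### Proof of Theorem A

*Part 1.* By monotonicity, every $(q,p)\in J$ has unstable dimension $u(q)+\lambda(p)\le n$. The chain swept out by $\Delta$ under $\Psi_s$, $0\le s\le1$, is an $(n+1)$-chain in $S(J)$. Apply Proposition 4(a) to the flow $\Psi_t$ and use (2). This gives
$$\operatorname{vol}\Phi([2t,2t+2]\times X)\le Ce^{-at}.$$
Summing over consecutive intervals proves the estimate. The other assertions follow from it and [HL, Theorem 2.3].

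*Part 2.* All degrees are good. By Theorem B, the currents $P$ and $\sum\mathsf U_p\times\mathsf S_p$ agree on product forms, whose span is dense.

*Part 3.* We argue for the $\mathsf U_p$; the argument for the $\mathsf S_p$ is the same with time reversed. By Lemma 5, $H_j(X_k,X_{k-1})=0$ for $j\neq k$. Hence, as in cellular homology, the groups $H_k(X_k,X_{k-1})$ form a complex with homology $H_*(X;\mathbb Z)$. The map $\mathcal L$ commutes with $\partial$ and sends the basis $\tilde c_p$ to the $\mathsf U_p$.

It remains to prove independence. In a nontrivial linear combination, choose $p$ minimal among the zeros with nonzero coefficient. Since $\operatorname{spt}\mathsf U_q\subset U(I_q)$, the combination equals a nonzero multiple of $[U_p]$ near $p$.

*Part 4.* Let $k=u(p)$. Now $S(I_p\setminus\{p\})\subset X_{k-1}$, so every cell at $p$ has the same relative class as $D_p$. Moreover
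$$U_p\subset D_p\cup\bigcup_{j\in\mathbb N}\varphi_j(h_1\partial D_p),\qquad \mathbb N=\{0,1,2,\dots\},$$
which has finite volume by Proposition 4(a). Dominated convergence gives $\mathsf U_p=\lim[\varphi_tD_p]=[U_p]$. Reverse time for $S_p$. ∎

## 5. Proof of Theorem C

We use the Morse–Bott stable manifold theorem [AB, Appendix]. Every orbit converges in both directions, and $U_F,S_F$ are submanifolds fibring smoothly over $F$ with fibres $U_p,S_p$. At $p\in F$ we have $T_pX=T_pU_p\oplus T_pF\oplus T_pS_p$, the sum of the positive, null and negative spaces of the Hessian. Write $v=v^u+v^0+v^s$ accordingly.

**Step 1: long orbit segments contain slow points.** The Morse–Bott lemma and compactness give
$$|V|^2\ge c\,\operatorname{dist}(f,\{\text{critical values}\}) \tag{4}$$
for some $c>0$. Cut the range of $f$ into $m$ intervals at the critical values and at the midpoints between consecutive ones. On $[0,t]$, the monotone function $\phi(s)=f(\varphi_sx)$ stays in one of these for a time at least $t/m$.

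Let $c_0$ be the critical endpoint of that interval. Since $\phi'=|V|^2$, inequality (4) shows that $|\phi-c_0|$ grows or decays there at exponential rate at least $c$. For large $t$ it is therefore at most $Ce^{-ct/m}$ during the first or last unit of that time. By the mean value theorem,
$$\min_{0\le s\le t}|V(\varphi_sx)|\le Ce^{-at}\quad\text{uniformly in }x. \tag{5}$$

**Step 2: covectors.** For $\omega\in T_x^*X$ put $\omega_s=\omega\circ D\varphi_{-s}\in T^*_{\varphi_sx}X$. Let $\varepsilon>0$ be smaller than all positive eigenvalues of the Hessian on the critical set. We claim that
$$|\omega_s|\le C_\varepsilon e^{\varepsilon t}\big(|\omega_0|+|\omega_t|\big)\qquad(0\le s\le t). \tag{6}$$

First suppose that $|\omega_s|\le e^{-\varepsilon s}$ for all $s\in\mathbb R$, and let $x\in U_p\cap S_F$. For $v\ne0$ and $v_s=D\varphi_sv$ we have
$$\omega(v)=\omega_s(v_s),\qquad \frac{d}{ds}\log|v_s|=\frac{\operatorname{Hess}f(v_s,v_s)}{|v_s|^2}.$$
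If $v\in T_xS_F$, the last expression has $\limsup\le0$ as $s\to+\infty$. If $v\in T_xU_p$, it has $\liminf>\varepsilon$ as $s\to-\infty$. In both cases $\omega(v)=0$. Transversality gives $\omega=0$.

Now use the compactness argument of Sacker–Sell [SS] and Mañé [Ma]. For $\omega\ne0$, the maximum of $e^{\varepsilon s}|\omega_s|$ on $[0,t]$ is attained within a uniformly bounded distance of an endpoint. Otherwise we could translate the maximum points to $0$, normalize, and pass to a limit. This would give a unit covector of the kind just excluded. Inequality (6) follows.

**Step 3: the graph moves slowly.** The conormal vectors of $P_t$ at $(\varphi_tx,x)$ are the pairs $(\omega_t,-\omega_0)$. Such a pair takes the value $\omega_t(V)$ on the velocity $\partial_t\Phi=(V,0)$. The number $\omega_s(V)$ is independent of $s$, so we may evaluate it at a point given by (5). By (6) with $\varepsilon$ small, the normal velocity $\nu_t$ of $P_t$ satisfies
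$$\sup|\nu_t|\le Ce^{-at}. \tag{7}$$

**Step 4: volume and curvature.** Lift the flow $\varphi_t\times\mathrm{id}$ to the bundle of $n$-planes tangent to $X\times X$. Every ergodic measure of the lift lives on the fibre over a fixed point. There the lift is a linear flow on a Grassmannian, which has zero entropy [FPS]. So the lift has zero entropy.

The lifted flow carries the Gauss lift of $\Delta$ to the Gauss lift of $P_t$. The Jacobian of the Gauss lift is at least $(1+|\mathrm{II}|^2)^{1/2}$, where $\mathrm{II}$ is the second fundamental form. Lemma 1 therefore gives
$$\int_{P_t}(1+|H|)\le C_\varepsilon e^{\varepsilon t},$$
where $H$ is the mean curvature vector. Combining this with (7) and the first variation formula,
$$\operatorname{vol}\Phi([t,\infty)\times X)=\int_t^\infty\!\!\int_{P_s}|\nu_s|\,ds\le Ce^{-at},\qquad
\Big|\frac{d}{dt}\operatorname{vol}P_t\Big|\le\int_{P_t}|H||\nu_t|\le Ce^{-at}.$$
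This proves conclusion 1. It also shows that the $P_t$ have bounded mass. Hence $P$ is an integral cycle of finite mass [F, 4.2.16].

**Step 5: the support of $P$.** Parametrize broken orbits by the value of $f$. By (4) they are equicontinuous, so they form a compact space. By (5), $P$ is supported in the compact set $Z$ of pairs $(y,x)$ for which a broken orbit runs from $x$ to $y$ through critical points $p_1,\dots,p_m$, with $m\ge1$.

The pairs with $m=1$ form the connected $n$-manifolds $Z_F=U_F\times_FS_F$. Those with $m\ge2$ form a closed set $\Sigma$. These sets are pairwise disjoint, because $x$ determines $p_1$ and $y$ determines $p_m$. By compactness, each $Z_F\cup\Sigma$ is closed.

Let $u_F=\operatorname{codim}S_F$. By transversality, for $F\ne F'$ the space $M(F,F')$ of orbits from $F$ to $F'$ is a manifold. It maps to $F$ by a submersion with fibres of dimension $u_F-u_{F'}-1$. Thus
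$$S_{F_1}\times_{F_1}M(F_1,F_2)\times_{F_2}\cdots\times_{F_{m-1}}M(F_{m-1},F_m)\times_{F_m}U_{F_m}$$
is a manifold of dimension $n-m+1$. Finitely many of these, with $m\geq2$, have smooth images covering $\Sigma$. So $\mathcal H^n(\Sigma)=0$, and $P$ has no mass on $\Sigma$.

The manifold $Z_F$ deformation retracts onto $\{(p,p):p\in F\}$. Orient it along this set by the isomorphism
$$T_pX\to T_{(p,p)}Z_F,\qquad v\mapsto(v^u+v^0,\ v^0+v^s).$$
The constancy theorem [F, 4.1.31], applied off $\Sigma$, now gives $P=\sum m_F[Z_F]$ with $m_F\in\mathbb Z$.

**Step 6: the multiplicities.** Fix $p\in F$, and let $Y$ be a small closed $n$-disc about $(p,p)$ in $S_F\times U_p$. On the compact set $E=Z\cup\bigcup_{t\ge0}P_t$ we have $f(y)>f(x)$ unless $y=x$. On $Y$ we have $f(y)\le f(p)\le f(x)$. Hence $Y\cap E=\{(p,p)\}$.

Choose a tubular neighbourhood $Y\times B$, with $B$ an open $n$-ball. Take it so thin that $\partial Y\times B$ misses $E$, and $Y\times B$ meets $Z$ only in $Z_F$. The projection to $B$ is then proper on the parts of $P_t$ and $Z_F$ in this neighbourhood. In both cases the centre of $B$ has the single preimage $(p,p)$, where the derivatives are
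$$v\mapsto(D\varphi_tv^u,\ v^0+v^s)\qquad\text{and}\qquad v\mapsto(v^u,\ v^0+v^s).$$
So both projections have the same degree $\pm1$.

Pull back a compactly supported $n$-form of integral one on $B$, and cut it off near $\partial Y\times B$. Testing $P_t\to P$ against this form gives $m_F=1$. Since $P$ has finite mass, $Z_F$ has finite volume. ∎

## 6. Proof of Theorem D

All three examples come from one construction. Let $X=S^m\times S^2$, with coordinates $w\in\mathbb R^m\cup\{\infty\}$ and $z=e^{\gamma\tau+is}\in\mathbb C\cup\{\infty\}$, where $\gamma>0$. Choose a smooth function $R$ with $R(\tau)=|\tau|$ for $|\tau|\ge1$. Choose $\chi\in C_c^\infty(-1,1)$ with $\int\chi e^{-R}=1$. Given $h:\mathbb R/2\pi\mathbb Z\to\mathbb R^m$, define $V$ by
$$\dot\tau=1,\qquad\dot s=0,\qquad\dot w=R'(\tau)w+\chi(\tau)h(s).$$
This field extends to $X$ and is as smooth as $h$. Its zeros are a source, a sink, $p=(0,0)$ with $\lambda(p)=m$, and $q=(0,\infty)$ with $\lambda(q)=2$.

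For large $K$, the smooth Morse function
$$f=K\frac{|z|^2}{1+|z|^2}+R'(\tau)\frac{|w|^2}{1+|w|^2}$$
satisfies $Vf>0$ off the zeros. Near the zeros, $V$ is the gradient of $f$ for a product of round metrics. Elsewhere it is the gradient for any metric with $V\perp\ker df$ and $|V|^2=Vf$. The condition $g(V,\cdot)=df$ is convex in $g$. So a partition of unity gives a metric, as smooth as $h$, with $V=\nabla f$.

Along orbits, $\frac{d}{d\tau}(e^{-R}w)=\chi e^{-R}h(s)$. If an orbit has $w=\xi$ at $\tau_0\le-1$ and $w=\eta$ at $\tau_1\ge1$, then
$$e^{-\tau_1}\eta=e^{\tau_0}\xi+h(s). \tag{8}$$
In particular, the orbits from $p$ to $q$ correspond to the zeros of $h$.

Fix a smooth $h_0:\mathbb R/2\pi\mathbb Z\to\mathbb C$ that vanishes only at $0$ and satisfies
$$h_0(s)=e^{-1/s+i/s^2}\ \text{ for small }s>0,\qquad h_0(s)=e^{1/s}\ \text{ for small }s<0 .$$

**Part 1.** Take $m=3$, $\gamma=1$ and $h=(h_0,0)$. Exactly one orbit runs from $p$, of index 3, to $q$, of index 2. Every other connecting orbit leaves the source or enters the sink.

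On $\{w_3>0\}$ use the coordinates $v=w_3$ and $\zeta=(w_1+iw_2)/w_3$. Choose nonzero, nonnegative functions $b\in C_c^\infty(1,2)$ and $\phi\in C_c^\infty(\mathbb C)$, with $\phi$ radial. With $*$ the Hodge star of the $\zeta$-plane, put
$$\alpha=b(v)\,dv\wedge *d\phi,\qquad\beta=b(v)\,dv\wedge *\phi .$$

Suppose $x\in\operatorname{spt}\beta$ and $\varphi_tx\in\operatorname{spt}\alpha$, and use the subscripts $0$ and $1$ for their coordinates. Since $e^{-R}w_3$ is constant along orbits, $|R(\tau_0+t)-R(\tau_0)|\le\log2$. For large $t$ this forces $\tau_0\le-1$ and $\tau_1\ge1$; the fibres $z=0,\infty$ do not contribute. Then (8) gives
$$v_1=e^{2\tau_0+t}v_0,\qquad\zeta_1=\zeta_0+Nh_0(s),\qquad N=\frac{e^{t/2}}{\sqrt{v_0v_1}} .$$
Use $(v_0,v_1,s,\zeta_0)$ as coordinates and integrate first in $\zeta_0$. Let $\psi$ be the convolution of $\phi$ with itself. We obtain
$$\int_X\varphi_t^*\alpha\wedge\beta=\pm\iint b(v_0)b(v_1)\Big(\int_{Nh_0}*d\psi\Big)dv_0\,dv_1 .$$

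The function $\psi$ is radial and compactly supported, and $\psi(0)>0$. In polar coordinates $(\rho,\vartheta)$ we have $*d\psi=\rho\psi'(\rho)\,d\vartheta$. For large $N$, only small values of $|s|$ contribute. The branch $s<0$ is radial and contributes nothing. On the branch $s>0$ we have $\vartheta=\log^2(N/\rho)$, so
$$\int_{Nh_0}*d\psi=-2\int_0^\infty\psi'(\rho)\log(N/\rho)\,d\rho=2\psi(0)\log N+O(1).$$
Therefore
$$\Big|\int_X\varphi_t^*\alpha\wedge\beta\Big|=\psi(0)\Big(\int b\Big)^2t+O(1)\longrightarrow\infty .$$

**Part 2.** Take $m=2$, $\gamma=1$ and $h=h_0$. The flow is monotone, since $\lambda(p)=\lambda(q)=2$. By (8), $U_p$ contains the surface $\{w=e^\tau h_0(s),\ \tau\ge1\}$. Its projection to the $w$-plane covers every point of the annulus $1\le|w|\le2$ infinitely often. So $U_p$ has infinite area.

**Part 3.** Take $m=1$ and $\gamma=1/(4r+2)$. Let $h(s)=s^{2r+1}\sin(1/s)$ near $0$, with $h$ smooth elsewhere. Then $h$ is $C^r$. The flow is strictly monotone, since $\lambda(p)=1<2=\lambda(q)$.

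Consider the pairs $(y,x)=(\varphi_tx,x)$ whose parameters $(s,\xi,\tau_0,\tau_1)$ in (8) satisfy
$$0<s<s_0,\qquad|\xi|\le1,\qquad e^{\tau_0},\,e^{-\tau_1}\in\big[\tfrac12|h(s)|,\,|h(s)|\big],$$
with $s_0$ small. For these, $|\eta|\le4$. Hence the map $(y,x)\mapsto(\xi,\eta,|z(x)|,|z(y)|^{-1})$ is Lipschitz on this set. By (8), its Jacobian in the parameters is
$$\gamma^2e^{\gamma(\tau_0-\tau_1)}e^{\tau_1}|h'(s)| .$$
So the volume of the flow is at least a positive multiple of
$$\int_0^{s_0}|h'||h|^{2\gamma-1}ds=\frac1{2\gamma}\operatorname{Var}_{(0,s_0)}|h|^{2\gamma}.$$
Since $|h|^{2\gamma}=s\,|\sin(1/s)|^{2\gamma}$, this variation is infinite. ∎
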